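\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cdet}{cdet}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Mishchenko--Fomenko subalgebras for centralizers]{Quantizing
Mishchenko--Fomenko subalgebras for centralizers by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Arakawa--Premet theorem on the quantization of
Mishchenko--Fomenko subalgebras for centralizers of nilpotent elements.
Instead of passing through affine $W$-algebras, we differentiate the
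Feigin--Frenkel center in the direction of the nilpotent element and count
dimensions.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra of rank $\ell$ with Killing form
$(\,\cdot\,,\,\cdot\,)$. Fix a nilpotent element $e\in\g$, complete it to an
$\mathfrak{sl}_2$-triple $\{e,h,f\}$ (with $h=f=0$ if $e=0$), and let
$\q=\g^e$ be its centralizer. The stabilizers $\q^\lambda$ of the elements
$\lambda\in\q^*$ have minimal dimension $\ell$; see \cite{CM}. We call
$\lambda$ {\em regular} if $\dim\q^\lambda=\ell$, and write
$\q^*_{\rm sing}$ for the set of non-regular elements.

The Killing form identifies $S(\g)$ with $\C[\g]$ and $S(\q)$ with
$\C[\g^f]$. Choose homogeneous generators $P_1,\dots,P_\ell$ of
$S(\g)^{\g}$, and let $p_i={}^{e\!}P_i$ be the lowest nonzero homogeneous
component of the function $x\mapsto P_i(e+x)$ on $\g^f$. Then
$p_i\in S(\q)^{\q}$ by \cite[Proposition~0.1]{PPY}. Put $d_i=\deg P_i$ and
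$m_i=\deg p_i$. The system $\{P_i\}$ is {\em good} for $e$ if
$\sum_i m_i=(\dim\q+\ell)/2$. Our hypothesis is the following:
\begin{equation}\tag{H}\label{H}
\{P_i\}\text{ is good for }e,\text{ and }\q^*_{\rm sing}
\text{ has codimension}\ge 2\text{ in }\q^*.
\end{equation}

\begin{Th}[{\cite[Theorem~2.1]{PPY}; see also \cite[\S1.2]{MY}}]\label{Th:PPY}
If $\{P_i\}$ is good for $e$, then the differentials of $p_1,\dots,p_\ell$
are linearly independent at every regular point of $\q^*$.
\end{Th}

For $\chi\in\q^*$ let $D_\chi$ be the derivative in the direction $\chi$ on
$S(\q)=\C[\q^*]$. The elements $D_\chi^jF$ with $F\in S(\q)^{\q}$ and
$j\ge0$ generate the {\em Mishchenko--Fomenko subalgebra}
$\bar\A_{e,\chi}$ of $S(\q)$, which is Poisson-commutative \cite{MF}.

\begin{Th}[{\cite[Theorem~3.2]{PY08}}]\label{Th:PY}
Assume \eqref{H} and let $\chi\in\q^*$ be regular. Then the elements
$D_\chi^jp_i$ with $1\le i\le\ell$ and $0\le j<m_i$ are algebraically
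independent and generate $\bar\A_{e,\chi}$. If $\q^*_{\rm sing}$ has
codimension $\ge3$, then $\bar\A_{e,\chi}$ is maximal among the
Poisson-commutative subalgebras of $S(\q)$.
\end{Th}

We equip enveloping algebras with the PBW filtration $\{U_s\}$ and denote by
$\sigma(a)$ the symbol of an element $a$. For a subspace $L$, the span of
the symbols of its elements is denoted by $\gr L$. Our aim is a short proof
of the following result.

\begin{Th}[Arakawa and Premet \cite{AP}]\label{Th:Main}
Assume \eqref{H} and let $\chi\in\q^*$ be regular. Then $U(\q)$ contains a
commutative subalgebra $\A_{e,\chi}$, isomorphic to a polynomial algebra in
$(\dim\q+\ell)/2$ variables, with $\gr\A_{e,\chi}=\bar\A_{e,\chi}$. If
$\q^*_{\rm sing}$ has codimension $\ge3$, then $\A_{e,\chi}$ is maximal
among the commutative subalgebras of $U(\q)$.
\end{Th}

In \cite{AP} the regularity of $\chi$ is spelled out in the proof rather
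than in the statement. It cannot be omitted, since $\bar\A_{e,0}$ has
transcendence degree $\ell$.

Theorem~\ref{Th:Main} solves Vinberg's quantization problem \cite{Vin} for
the centralizers satisfying \eqref{H}. The case $e=0$ was derived from the
Feigin--Frenkel theorem by Rybnikov \cite{Ryb06} and by Feigin, Frenkel and
Toledano Laredo \cite{FFT}. For centralizers in types $\rm A$ and $\rm C$,
Molev and Yakimova \cite{MY} found another solution, based on nilpotent
limits and on explicit generators obtained by symmetrization. Molev
\cite{Mol} gave determinantal formulae in type $\rm A$. To our knowledge,
the only earlier proof of the whole theorem is the original one. It rests on
three theorems about the affine $W$-algebra of $(\g,e)$ at the critical
level: its degeneration to an affine vertex algebra of $\q$, its
degeneration to the arc space of the Slodowy slice, and the description of
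its center.

We work only with enveloping and symmetric algebras. For a Lie algebra
$\fa$ put $\fa_-=t^{-1}\fa[t^{-1}]$, and write $x_{[n]}=xt^{-n}$ for
$x\in\fa$ and $n\ge1$. Grade $U(\fa_-)$ and $S(\fa_-)$ by giving $x_{[n]}$
{\em weight} $n$, and let $T$ be the derivation of either algebra with
$Tx_{[n]}=nx_{[n+1]}$. We embed $S(\fa)$ in $S(\fa_-)$ by
$x\mapsto x_{[1]}$. The key step is the following.

\begin{Th}\label{Th:lift}
Assume \eqref{H}. There exist $\hat p_1,\dots,\hat p_\ell\in U(\q_-)$ such
that $\hat p_i$ has weight $m_i$ and symbol $p_i$, and the elements
$T^j\hat p_i$ with $1\le i\le \ell$ and $j\ge0$ commute pairwise.
\end{Th}

This is the part of \cite[Theorem~1.4]{AP} that Theorem~\ref{Th:Main}
requires. The description of the center of a vertex algebra given there is
neither used nor reproved here. To obtain the $\hat p_i$ we take the last
nonzero derivatives, in the direction $e$, of elements of the
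Feigin--Frenkel center of $\g$. They commute by the Leibniz rule. The same
rule, applied to commutators with the quadratic elements of the center,
shows that they lie in $U(\q_-)$ and have $\q[t]$-invariant symbols. A
dimension count then shows that every $p_i$ occurs as a symbol.

Besides the facts on $S(\q)$ recalled above, we quote only the
Feigin--Frenkel theorem for $\g$, which does not involve $e$. All of these
are inputs to \cite{AP} as well. Two earlier ideas lie behind the argument.
The first is that $p_i$ is proportional to the last nonzero derivative of
$P_i$ in the direction $e$; see \cite[Appendix]{PPY} and
\cite[\S1.2]{MY}. The second is due to Rybnikov \cite{Ryb08}, who computed
the Poisson centralizer of the quadratic element of $S(\g_-)$ by shifting
along a regular semisimple element and taking leading coefficients. The
first assertion of Lemma~\ref{Lem:key} adapts his argument.

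Section~\ref{sec:ev} recalls how to pass from $U(\q_-)$ to $U(\q)$.
Theorems~\ref{Th:lift} and~\ref{Th:Main} are proved in
Section~\ref{sec:main}, and Section~\ref{sec:ex} contains an example.

\section{Rybnikov's homomorphism}\label{sec:ev}
The following construction comes from \cite{Ryb06,FFT} and is also used in
\cite{AP}.

\begin{Lem}\label{Lem:ev}
Let $\hat p_1,\dots,\hat p_\ell$ be as in Theorem~\ref{Th:lift} and let
$\chi\in\q^*$. There are pairwise commuting elements
$Q_{ij}\in U_{m_i-j}(\q)$, where $1\le i\le\ell$ and $0\le j\le m_i$, such
that the image of $Q_{ij}$ in $S^{m_i-j}(\q)$ is $D_\chi^jp_i/j!$.
\end{Lem}

\begin{proof}
The rule $x_{[n]}\mapsto u^{-n}x+\delta_{n,1}\chi(x)$ defines an algebra
homomorphism $\Phi\colon U(\q_-)\to U(\q)[u^{-1}]$, and
$\Phi\circ T=-\frac{d}{du}\circ\Phi$. Write
\[
\Phi(\hat p_i)=\sum_{j=0}^{m_i}Q_{ij}\,u^{j-m_i}.
\]
The values at $u=1$ of the $\Phi(T^s\hat p_i)$, $s\ge 0$, commute pairwise.
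Up to sign, they are the derivatives of the $\Phi(\hat p_i)$ at $u=1$. The
derivatives at $1$ of a vector-valued Laurent polynomial span the same space
as its coefficients. Hence the $Q_{ij}$ commute.

A monomial in the $x_{[n]}$ contributes an element of $U_s(\q)$ to the
coefficient of $u^{-s}$, and an element of $U_{s-1}(\q)$ if it has a factor
with $n\ge2$. The monomials of $\hat p_i$ without such a factor are those of
length $m_i$, and they make up its symbol $p_i$. So
$Q_{ij}\in U_{m_i-j}(\q)$, and its image in $S^{m_i-j}(\q)$ is the
coefficient of $u^{j-m_i}$ in the function
$\lambda\mapsto p_i(u^{-1}\lambda+\chi)$. This coefficient is
$D_\chi^jp_i/j!$.
\end{proof}

\section{Derivatives of the Feigin--Frenkel center and quantization of
Mishchenko--Fomenko subalgebras}\label{sec:main}
The Lie algebra $\g[t]$ acts on $S(\g_-)$ by the derivations
\[
(yt^j)\cdot x_{[n]}=
\begin{cases}[y,x]_{[n-j]}&\text{if }n>j,\\ 0&\text{otherwise,}\end{cases}
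\]
and $\q[t]$ preserves $S(\q_-)$. We first determine the invariants. The
answer, which extends a theorem of Ra\"{\i}s and Tauvel \cite{RT}, is
\cite[Theorem~3.2]{AP}; see also \cite{PY20}. We give a direct proof, in the
spirit of that of \cite[Theorem~1.1]{PPY}.

\begin{Pro}\label{Pro:inv}
Under \eqref{H}, the algebra $R:=S(\q_-)^{\q[t]}$ is generated by the
elements $T^jp_i$ with $1\le i\le\ell$ and $j\ge0$.
\end{Pro}

\begin{proof}
Fix $r\ge1$ and let $X$ be the space of polynomials
$\xi=\xi_0+\xi_1t+\dots+\xi_{r-1}t^{r-1}$ with coefficients in $\q^*$.
Setting $x_{[n]}(\xi)=\xi_{n-1}(x)$ identifies $\C[X]$ with the subalgebra
of $S(\q_-)$ generated by the $x_{[n]}$ with $n\le r$. It suffices to find
the invariants in each $\C[X]$. The differential $\dd_\xi F$ of $F\in\C[X]$
lies in $X^*=\bigoplus_{n=1}^r\q t^{-n}$, and
$((yt^j)\cdot F)(\xi)=\Res_{t=0}\langle\xi,[yt^j,\dd_\xi F]\rangle$. Thus
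$F$ is invariant if and only if, for all $\xi$,
\[
\dd_\xi F\in K_\xi:=\{w\in X^*\mid\langle\xi,[y,w]\rangle\in\C[t]
\text{ for all }y\in\q\}.
\]

For $0\le j<r$ put $p_{ij}=T^jp_i/j!$. Then $p_{ij}(\xi)$ is the coefficient
of $t^j$ in $p_i(\xi(t))$. Therefore $\dd_\xi p_{ij}$ is the polar part of
$t^{-j-1}\nabla p_i(\xi(t))$, where $\nabla p_i\colon\q^*\to\q$ is the
differential of $p_i$. As $p_i$ is $\q$-invariant,
$\nabla p_i(\lambda)\in\q^\lambda$ for all $\lambda\in\q^*$. It follows that
$\dd_\xi p_{ij}\in K_\xi$, so $p_{ij}\in R$.

Suppose that $\xi_0$ is regular. By Theorem~\ref{Th:PPY} the
$\nabla p_i(\xi_0)$ form a basis of $\q^{\xi_0}$; in particular $m_i\ge1$.
The coefficient of the highest pole of any nonzero $w\in K_\xi$ lies in
$\q^{\xi_0}$, and the leading term of $\dd_\xi p_{ij}$ is
$t^{-j-1}\nabla p_i(\xi_0)$. By induction on the order of the pole, the
$\dd_\xi p_{ij}$ form a basis of $K_\xi$.

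The action of $\q[t]$ preserves degrees, so consider an invariant
$F\in\C[X]$ which is homogeneous of degree $s>0$. On the open set where
$\xi_0$ is regular we have
\[
\dd F=\sum_{i,j}c_{ij}\,\dd p_{ij}
\]
for unique functions $c_{ij}$, and these are regular by Cramer's rule. The
complement of this set has codimension $\ge2$, so $c_{ij}\in\C[X]$. By
uniqueness, $c_{ij}$ is zero or homogeneous of degree $s-m_i<s$. Taking the
Lie derivative along $\eta\in\q[t]$ gives
$\sum(\eta\cdot c_{ij})\,\dd p_{ij}=0$, whence $c_{ij}\in R$. Euler's
formula now reads $sF=\sum m_ic_{ij}p_{ij}$, and we conclude by induction
on $s$.
\end{proof}

We use the Feigin--Frenkel theorem in the following form.

\begin{Th}[Feigin and Frenkel \cite{FF,Fre}]\label{Th:FF}
There exist $\g$-invariant elements
$\hat P_1,\dots,\hat P_\ell\in U(\g_-)$ such that $\hat P_i$ has weight
$d_i$ and symbol $P_i$, and the elements $T^j\hat P_i$ with
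$1\le i\le\ell$ and $j\ge0$ commute pairwise and are algebraically
independent.
\end{Th}

Let $Z$ be the algebra generated by the $T^j\hat P_i$. It is commutative and
$T$-stable. With $v$ running over an orthonormal basis of $\g$, put
\[
H_N=\frac12\sum_{m=1}^{N-1}\sum_v v_{[m]}v_{[N-m]}\in U(\g_-)
\qquad(N\ge2).
\]
One of the $d_i$ equals $2$, and $H_2$ spans the $\g$-invariants of weight
$2$, so $H_2\in Z$. Since $TH_N=(N-1)H_{N+1}$, all $H_N$ lie in $Z$.

The linear form $x_{[n]}\mapsto\delta_{n,1}(e,x)$ vanishes on
$[\g_-,\g_-]$. Hence there is a derivation $\partial$ of $U(\g_-)$ with
\[
\partial x_{[n]}=\delta_{n,1}(e,x).
\]
It commutes with $T$, lowers weights by $1$ and raises eigenvalues of
$\ad h$ by $2$. Moreover, $\partial H_N=e_{[N-1]}$, and $\partial^2H_N=0$
because $(e,e)=0$. If $\partial^{k+1}a=\partial^{k'+1}a'=0$, then the
Leibniz rule gives
\begin{equation}\label{eq:comm}
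\partial^{k+k'}[a,a']=\binom{k+k'}{k}[\partial^ka,\partial^{k'}a'].
\end{equation}

\begin{Lem}\label{Lem:key}
Let $a\in Z$ and $k\ge0$ be such that $b:=\partial^ka\ne0$ and
$\partial b=0$. Then $b\in U(\q_-)$ and $\sigma(b)\in R$.
\end{Lem}

\begin{proof}
Put $c=k\,\partial^{k-1}a$, with $c=0$ if $k=0$. Applying $\partial^{k+1}$
and $\partial^k$ to the relation $[H_N,a]=0$ we get
\[
[e_{[N-1]},b]=0,\qquad [H_N,b]+[e_{[N-1]},c]=0.
\]
Write $b=\omega(B)$ and $c=\omega(C)$, where
$\omega\colon S(\g_-)\to U(\g_-)$ is the symmetrization map, an isomorphism
of $\g_-$-modules. Let $s=\deg\sigma(b)$, and let $C'$ be the component of
degree $s+1$ of $C$. Apply $\omega^{-1}$ to both relations and keep only the
terms of degree $s+1$ in the second. The result is
\begin{equation}\label{eq:two}
\{e_{[N-1]},B\}=0,\qquad
\{\sigma(H_N),\sigma(b)\}+\{e_{[N-1]},C'\}=0.
\end{equation}

Choose $N\ge 2$ so large that $B$ and $C$ lie in the subalgebra $S_{<N}$
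generated by the $x_{[n]}$ with $n<N$. For $y\in\g$ and $m\ge1$ let
$\partial_{y,m}$ be the derivation of $S(\g_-)$ sending $x_{[n]}$ to
$\delta_{m,n}(y,x)$. We claim that, for $F\in S_{<N}$ and $j\ge0$,
\begin{equation}\label{eq:extract}
\begin{aligned}
\partial_{y,N+j}\{e_{[N-1]},F\}&=\partial_{[y,e],j+1}F,\\
\partial_{y,N+j}\{\sigma(H_N),F\}&=-(yt^j)\cdot F.
\end{aligned}
\end{equation}
As $\partial_{y,N+j}$ kills $S_{<N}$, all four expressions are derivations
in $F$, so we may take $F=x_{[n]}$ with $n<N$. The first identity then
amounts to $(y,[e,x])=([y,e],x)$. For the second, we have
\[
\{\sigma(H_N),x_{[n]}\}=\sum_{m=1}^{N-1}\sum_v v_{[m]}\,[v,x]_{[N-m+n]}.
\]
Only the terms with $m=n-j$ survive $\partial_{y,N+j}$. There are none if
$n\le j$, and otherwise they give
$\sum_v(y,[v,x])\,v_{[n-j]}=-[y,x]_{[n-j]}$. This proves
\eqref{eq:extract}.

Now apply $\partial_{y,N+j}$ to \eqref{eq:two}. The first equation shows
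that $\partial_{w,m}B=0$ for all $w\in[\g,e]$ and $m\ge1$. Since
$[\g,e]^\perp=\q$, this means that $B\in S(\q_-)$, and hence
$b\in U(\q_-)$. For $y\in\q$ we have $[y,e]=0$, so the second equation gives
$(yt^j)\cdot\sigma(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:lift}]
Say that an element of $U(\g_-)$ or $S(\g_-)$ has {\em type} $(d,k)$ if it
has weight $d-k$ and $\ad h$ acts on it by $2k$. (Up to normalization, $d$
is the usual Kazhdan degree.) Types add under multiplication.

Put $k_i=d_i-m_i\ge 0$. For $z\in\C^\times$ and $x\in\g^f$, the invariance
and homogeneity of $P_i$ give
$P_i(e+x)=z^{-2d_i}P_i(e+z^{2-\ad h}x)$. In degree $m_i$ this says that
$p_i(z^{-\ad h}x)=z^{2k_i}p_i(x)$. Therefore $T^jp_i$ has type
$(d_i+j,k_i)$.

Let $R_{d,k}$ be the space of elements of type $(d,k)$ in $R$, and let $Z_d$
be the finite dimensional space of elements of weight $d$ in $Z$. The
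monomials of weight $d$ in the $T^j\hat P_i$ form a basis of $Z_d$. By
Proposition~\ref{Pro:inv}, the same monomials in the $T^jp_i$ span
$\bigoplus_kR_{d,k}$. Thus $\sum_k\dim R_{d,k}\le\dim Z_d$.

On the other hand, for $k\ge0$ put
\[
L_{d,k}=\partial^k(Z_d\cap\ker\partial^{k+1})\,\cong\,
(Z_d\cap\ker\partial^{k+1})/(Z_d\cap\ker\partial^{k}).
\]
As $\ad h$ kills $Z$, the elements of $L_{d,k}$ have type $(d,k)$. So
Lemma~\ref{Lem:key} gives $L_{d,k}\subset U(\q_-)$ and
$\gr L_{d,k}\subset R_{d,k}$. Since $\partial^{d+1}Z_d=0$, we obtain
\[
\dim Z_d=\sum_k\dim L_{d,k}=\sum_k\dim\gr L_{d,k}
\le\sum_k\dim R_{d,k}\le\dim Z_d.
\]
Hence $\gr L_{d,k}=R_{d,k}$ for all $d$ and $k$. In particular, $p_i$ is the
symbol of some $\hat p_i\in L_{d_i,k_i}$, and $\hat p_i$ has weight $m_i$.

Write $\hat p_i=\partial^{k_i}a_i$ with
$a_i\in Z\cap\ker\partial^{k_i+1}$. Then
$T^j\hat p_i=\partial^{k_i}(T^ja_i)$ and
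$T^ja_i\in Z\cap\ker\partial^{k_i+1}$. As $Z$ is commutative,
\eqref{eq:comm} shows that the $T^j\hat p_i$ commute pairwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Let $\A_{e,\chi}$ be the commutative algebra generated by the elements
$Q_{ij}$ of Lemma~\ref{Lem:ev} with $j<m_i$. There are
$\sum_im_i=(\dim\q+\ell)/2$ of them. By Theorem~\ref{Th:PY}, the
$D_\chi^jp_i/j!$ with $j<m_i$ are free generators of $\bar\A_{e,\chi}$.
Being nonzero, they are the symbols of the $Q_{ij}$. So the symbols of the
monomials in the $Q_{ij}$ form a basis of $\bar\A_{e,\chi}$, and the top
degree terms cannot cancel in a nontrivial linear combination of these
monomials. Hence the $Q_{ij}$ are algebraically independent and
$\gr\A_{e,\chi}=\bar\A_{e,\chi}$.

Finally, suppose that $\q^*_{\rm sing}$ has codimension $\ge3$, and let
$a\in U(\q)$ be a nonzero element commuting with $\A_{e,\chi}$. Then
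$\sigma(a)$ Poisson-commutes with $\bar\A_{e,\chi}$, so it lies in
$\bar\A_{e,\chi}$ by Theorem~\ref{Th:PY}. Subtracting an element of
$\A_{e,\chi}$ with the same symbol and arguing by induction on the degree,
we get $a\in\A_{e,\chi}$.
\end{proof}

\begin{Rem}
The dimension count is there because one cannot take $a_i=\hat P_i$ for an
arbitrary lift $\hat P_i$. For example, let $\g=\mathfrak{sl}_5$ and let $e$
have rank one, so that $k_i=1$ for $P_i=\det$. Both $\hat P_i$ and
$\hat P_i+T(H_2^2)$ are lifts of $P_i$ of weight $5$. Since
$\partial^2T(H_2^2)=4e_{[1]}e_{[2]}$, at most one of them is killed by
$\partial^2$.
\end{Rem}

\section{An example in type $\rm A$: the minimal nilpotent case}\label{sec:ex}
The derivation $\partial$ also explains the determinants found in
\cite[Section~5]{AP}. Take $\g=\mathfrak{gl}_n$ with the trace form and
matrix units $E_{ij}$, and let $e=E_{n,n-1}$. Adjoin to $U(\g_-)$ an element
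$\tau$ with $[\tau,a]=Ta$, and set $\partial\tau=0$. Let $M$ be the matrix
with entries $M_{ij}=\delta_{ij}\tau+(E_{ij})_{[1]}$. By \cite{ChM}, the
coefficients of the powers of $\tau$ in the column determinant
\[
\cdet M=\sum_{\pi\in\mathfrak{S}_n}\operatorname{sgn}(\pi)\,
M_{\pi(1),1}\cdots M_{\pi(n),n}
\]
and their $T$-derivatives commute pairwise. Now $\partial$ sends
$M_{n-1,n}$ to $1$ and kills all other entries. Therefore
\[
\partial\cdet M=-\cdet M',\qquad \partial^2\cdet M=0,
\]
where $M'$ is $M$ without row $n-1$ and column $n$. The coefficients of
$\cdet M'$ lie in $U(\q_-)$, and by \eqref{eq:comm} they and their
$T$-derivatives commute pairwise. These coefficients are the elements
written down in \cite{AP}.

\end{document}
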